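# Stability boundary of renormalized viscosity and resistivity in magnetohydrodynamic turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self-consistent renormalization group (RG) for nonhelical magnetohydrodynamic turbulence, whose boundary of stability has remained open. For zero cross helicity, dimension $d\ge3$ and the usual shell ratio $h=0.7$, we give a necessary and sufficient condition for a Kolmogorov fixed point at Alfvén ratio $r_A\ge1/13$. The fixed point is proved to be unique and stable. At threshold the viscosity diverges and the resistivity vanishes, while their product stays finite. For any $h$, cross helicity enters the limit of infinite Prandtl number only through an effective Alfvén ratio $r_{\rm eff}$. For narrow shells we solve the equations in the square $|\sigma_c|+|\sigma_r|<1$, where $\sigma_c$ and $\sigma_r$ are the normalized cross helicity and residual energy. In three dimensions a stable positive fixed point exists in this square exactly when $r_{\rm eff}>29/156$. At $r_A=1$ the narrow-shell fixed point is stable for every $d>2$ and every $|\sigma_c|<1$.

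## I. INTRODUCTION

Renormalization group methods represent the small scales of a turbulent flow by transport coefficients acting on the large scales. In magnetohydrodynamic (MHD) turbulence these coefficients depend on how the energy is shared between the two fields and on how strongly the fields are correlated. This paper determines when they reach a Kolmogorov fixed point.

Fournier, Sulem and Pouquet [1] and Adzhemyan, Vasil'ev and Hnatich [2] studied randomly forced MHD. They found a kinetic regime and a magnetic regime, the latter with infinite Prandtl number. Verma [3] instead used the recursive scheme of McComb [4], in which the Kolmogorov spectrum is prescribed and shells are removed one at a time. His numerical iterations at $\sigma_c=0$ converged for $d\gtrsim2.2$ at $r_A=1$, and for $r_A\gtrsim0.25$ at $d=3$. He attributed the second threshold to a fixed point with zero viscosity and resistivity. He also treated $\sigma_c\to1$ at $r_A=1$. The boundary of stability in $(d,r_A,\sigma_c)$ was left open there and in the review [5].

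Chang and Lin [6] later applied a recursive RG to nearly aligned fields. Chang, Lin and Wang [7] obtained a solvable limit of a hydrodynamic recursion, an idea close to our narrow-shell limit. Balanced MHD turbulence has been renormalized in the Craya–Herring basis [8]. Conrad and Oberlack [9] recently computed functional RG fixed points, with a symmetry that excludes cross helicity. Off-diagonal transport coefficients proportional to cross helicity are known from Yoshizawa's closure [10]. To our knowledge, none of these works gives the boundary.

Here we treat the recursion of Ref. [3] analytically. The kinetic, magnetic and cross spectra are $Uk^{-5/3}$, $Bk^{-5/3}$ and $Hk^{-5/3}$, and

$$
r_A=\frac UB,\qquad \sigma_c=\frac{2H}{U+B},\qquad \sigma_r=\frac{U-B}{U+B}.
$$

The mean field and the kinetic and magnetic helicities vanish. All our results concern this one-loop closure.

Section II sets up the recursion and treats $\sigma_c=0$. Section III treats nonzero cross helicity, and Sec. IV summarizes. The longer calculations are in the appendices.

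## II. RG CALCULATION: $\sigma_c=0$

The procedure has four steps. The first three hold for any $\sigma_c$.

**1.** After $n$ shells have been removed, the pair $(\mathbf u,\mathbf b)$ is damped by a $2\times2$ matrix $k^2M_n(k)$. We use Kolmogorov units at the current cutoff, so $0<k\le1$. The diagonal entries of $M$ are the viscosity $\nu$ and the resistivity $\eta$. Removing one more shell gives

$$
M_{n+1}(k)=h^{4/3}M_n(hk)+\delta M_n(k). \tag{2.1}
$$

**2.** Put $\Gamma_p=h^{4/3}p^2M(hp)$ and

$$
C=\begin{pmatrix}U&H\\H&B\end{pmatrix},\quad V_u=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad V_b=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$

Appendix A shows that, for $\alpha,\beta\in\{u,b\}$,

$$
\delta M^{\alpha\beta}(k)=\iint Wq^{-\gamma}\,{\rm tr}(V_\alpha^TZ),\qquad \Gamma_pZ+Z\Gamma_q^T=S_\alpha V_\beta C. \tag{2.2}
$$

Double integrals run over $1\le p,q\le1/h$. Here $\gamma=d+8/3$, $\mu=|p-q|/k$, and

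$$
W=g\,\frac{pq}{k}\left[\frac{(1-\mu^2)\big((p+q)^2-k^2\big)}4\right]^{(d-1)/2}
$$

for $\mu<1$, with $W=0$ otherwise. The constant $g>0$ depends only on $d$. The vertex matrices are $S_u={\rm diag}(s_1,s_2)$ and $S_b={\rm diag}(t_1,t_2)$, with

$$
\begin{aligned}
s_1&=d-1-\frac{q^2}{p^2}\Big(1+\frac{p^2-q^2}{k^2}\Big),& s_2&=d-2+\frac{p^2-q^2}{k^2},\\
t_1&=d-2+\frac{k^2-q^2}{p^2},& t_2&=d-1 .
\end{aligned}\tag{2.3}
$$

**3.** Iteration of (2.1) gives

$$
M_{n+1}(k)=\sum_{m=0}^nh^{4m/3}\,\delta M_{n-m}(h^mk)+h^{4(n+1)/3}M_0(h^{n+1}k). \tag{2.4}
$$

Only values on $[h,1]$ enter $\delta M$, so (2.4) is a closed equation on that interval. Positivity of a fixed point will refer to this interval. A fixed point is *stable* if all sufficiently close initial data converge to it.

**4.** For $\sigma_c=0$ we take $M$ diagonal, $B=1$ and $U=r=r_A$. Write $\Gamma_p={\rm diag}(\varphi_p,\psi_p)$ and $v=\frac12\ln(p/q)$. Exchanging $p$ and $q$ where convenient, we obtain

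$$
\delta\nu=\iint\Big[\frac{rK_1}{\varphi_p+\varphi_q}+\frac{K_2}{\psi_p+\psi_q}\Big],\qquad
\delta\eta=\iint\frac{K_3}{\psi_p+\varphi_q}, \tag{2.5}
$$

where

$$
\begin{aligned}
K_1&=W(pq)^{-\gamma/2}\big[(d-1)\cosh\gamma v-\cosh(\gamma-4)v-\mu^2\coth v\,\sinh(\gamma-4)v\big],\\
K_2&=W(pq)^{-\gamma/2}\big[(d-2)\cosh\gamma v+\mu^2\coth v\,\sinh\gamma v\big],\\
K_3&=W\big[(d-1)r\,q^{-\gamma}+p^{-\gamma}\big(d-2+(k^2-p^2)/q^2\big)\big].
\end{aligned}
$$

Let $K_{i,m}(k)=h^{4m/3}K_i(h^mk)$ and $\bar K_i=\sum_{m\ge0}K_{i,m}$. Fixed points solve $(\nu,\eta)=F(\nu,\eta)$, where $F=(F_\nu,F_\eta)$ is (2.5) with $\bar K_i$ in place of $K_i$.

The main difficulty is that $K_1$ is negative on nearly collinear triads. Appendix B shows that the sum over shells overcomes this.

**Lemma.** *Let $h=0.7$, $d\ge3$, $r\ge1/13$, $k\in[h,1]$ and $p,q\in[1,1/h]$.*

*(a) $K_{2,m}$ and $K_{3,m}$ are nonnegative, and strictly positive for $m=0,1$.*

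*(b) $\bar K_1>0$, and $|\sum_m\zeta^mK_{1,m}|\le\bar K_1$ for all complex $|\zeta|\le1$.*

*(c) At $r=1$, $\big(\bar K_3(p,q)^{1/2}+\bar K_3(q,p)^{1/2}\big)^2>2\bar K_2$.*

Since $K_{i,m}=O(h^{m/3})$, the $\bar K_i$ are continuous. Thus $F$ reverses order and is homogeneous of degree $-1$, and the comparison arguments of nonlinear Perron–Frobenius theory [11] apply. Define

$$
\mathcal B\eta=\iint\frac{\bar K_2}{\psi_p+\psi_q},\qquad \mathcal D\nu=\iint\frac{\bar K_3}{\varphi_q}.
$$

These are the two components of $F$ when $\nu\gg\eta$.

Let $\mathcal S\subset C[h,1]$ be the closed convex hull of the functions $\bar K_i(\cdot\,;p,q)/\bar K_i(1;p,q)$. It is compact. Every output of $\mathcal B$, $\mathcal D$, $F_\nu$ or $F_\eta$ is a positive multiple of an element of $\mathcal S$. Schauder's theorem therefore gives $e\in\mathcal S$ and $\Lambda>0$ with

$$
\mathcal{DB}e=\Lambda e. \tag{2.6}
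$$

The map $\mathcal{DB}$ preserves order and has degree one. Comparing a positive function $f$ with the nearest multiple of $e$ above or below it gives

$$
\mathcal{DB}f\ge\lambda f\ \Rightarrow\ \Lambda\ge\lambda,\qquad \mathcal{DB}f\le\lambda f\ \Rightarrow\ \Lambda\le\lambda. \tag{2.7}
$$

In particular, $\Lambda$ is unique. Below, $\asymp$ means that a ratio lies between positive constants, for fixed $d$ and bounded $r$.

**Theorem 1.** *Let $h=0.7$, $d\ge3$, $\sigma_c=0$ and $r_A\ge1/13$.*

*(i) The recursion for $(\nu,\eta)$ has a positive fixed point if and only if $\Lambda>1$. This fixed point is unique and stable.*

*(ii) $\Lambda$ is continuous and strictly increasing in $r_A$, and $\Lambda>1$ at $r_A=1$. So either the fixed point exists for all $r_A\ge1/13$, or it exists exactly for $r_A>r_c$, with a single threshold $r_c\in[1/13,1)$.*

*(iii) In the second case, as $r_A\downarrow r_c$,*

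$$
\nu^*\asymp(r_A-r_c)^{-1/2},\qquad \eta^*\asymp(r_A-r_c)^{1/2}. \tag{2.8}
$$

*Proof. Existence.* Let $\nu$ and $\eta$ be positive multiples of elements of $\mathcal S$, and put $P=\nu(1)/\eta(1)$. The kernels are bounded above and below, so there are positive constants $c_1,c_2,P_0$ such that

$$
\mathcal B\eta\le F_\nu\le\Big(1+\frac{c_2}P\Big)\mathcal B\eta,\qquad
\frac{\mathcal D\nu}{1+c_2/P}\le F_\eta\le\frac{\mathcal D\nu}{1+c_1/P},\qquad
\frac{F_\nu(1)}{F_\eta(1)}\ge P_0 .
$$

At a fixed point these inequalities and (2.7) give

$$
1+c_1/P\le\Lambda\le(1+c_2/P)^2. \tag{2.9}
$$

Hence $\Lambda>1$ is necessary.

Conversely, suppose $\Lambda>1$. Choose $P_1>P_0$ with $(1+c_2/P_1)^2<\Lambda$. Let $F$ act on the two shapes and the ratio $P$, and replace the new ratio by $P_1$ whenever it exceeds $P_1$. This maps $\mathcal S\times\mathcal S\times[P_0,P_1]$ continuously into itself.

Schauder's theorem gives $F(\nu,\eta)=(\alpha\nu,\beta\eta)$, where either $\alpha=\beta$, or $P=P_1$ and $\alpha>\beta$. The inequalities above give $\Lambda\alpha/\beta\le(1+c_2/P)^2$, which excludes the second case. Thus $\sqrt\alpha\,(\nu,\eta)$ is a fixed point.

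*Uniqueness.* Let $f$ and $f'$ be fixed points. Take the least $s\ge1$ with $f/s\le f'\le sf$. After exchanging them if necessary, some component satisfies $f'=sf$ at some point. All three kernels are strictly positive, so this forces $f'\equiv f/s$. Hence $s=1$.

*Stability.* Linearize (2.4) in the relative perturbation $x=(\delta\nu/\nu^*,\delta\eta/\eta^*)$. Apart from the decaying initial term,

$$
x_{n+1}=-\sum_mA_mx_{n-m}.
$$

The $A_m$ are compact operators with $\|A_m\|=O(h^{m/3})$. Put $A(\zeta)=\sum_m\zeta^{m+1}A_m$. By homogeneity, $A(1)$ averages both components of $x$ with strictly positive weights of total mass one.

If $x=-A(1)x$, equality at a point of maximal modulus forces $x$ to be constant, and then $x=0$. If $|\zeta|\le1$ and $\zeta\ne1$, part (a) of the Lemma gives $|\sum\zeta^mK_{i,m}|<\bar K_i$ for $i=2,3$. With part (b), this gives $\|A(\zeta)\|<1$.

By the Fredholm alternative, $1+A(\zeta)$ is invertible on the closed unit disc, and hence on a slightly larger disc. The Taylor coefficients of its inverse therefore decay geometrically. The nonlinear remainder is quadratic, so the contraction principle gives geometric convergence for initial data that are close in the supremum norm.

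*Part (ii).* The kernel $\bar K_3$ is affine in $r$, and the coefficient of $r$ is comparable to $\bar K_3$. Thus (2.7) gives $\Lambda(r')-\Lambda(r)\asymp r'-r$.

Now let $r=1$. Take weights $\theta_{pq}\propto\bar K_3(p,q)^{1/2}$ with $\theta_{pq}+\theta_{qp}=1$. The Cauchy–Schwarz inequality gives

$$
\frac1{\psi_p+\psi_q}\le\frac{\theta_{pq}^2}{\psi_q}+\frac{\theta_{qp}^2}{\psi_p}.
$$

Part (c) of the Lemma then yields $\mathcal Bf<\mathcal Df$ for every positive $f$. By Schauder's theorem and rescaling, choose $f$ with $\mathcal Df=f$. Then $\mathcal{DB}f>f$, so $\Lambda>1$.

*Part (iii).* Equation (2.9) gives $P\asymp(r-r_c)^{-1}$. Also $\nu^*\asymp\mathcal B\eta^*$, so $\nu^*\eta^*\asymp1$. ∎

The viscosity and resistivity therefore cannot vanish together, and the threshold is a divergence of the turbulent Prandtl number. The tables of Ref. [3] support this reading. For $d=3$ they give $(\nu^*,\eta^*)=(2.1,0.50)$ at $r_A=0.5$ and $(11.0,0.14)$ at $r_A=0.3$. Linear extrapolation of $\eta^*/\nu^*$, as suggested by (2.8), puts $r_c$ near $0.29$.

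## III. RG CALCULATION: $\sigma_c\ne0$

### A. Large Prandtl number

Assume $|H|<B$ and define

$$
r_{\rm eff}=\frac{UB-H^2}{B^2-H^2}=\frac{1-\sigma_r^2-\sigma_c^2}{(1-\sigma_r)^2-\sigma_c^2}. \tag{3.1}
$$

Let $\rho=H/B$. The field $\mathbf u-\rho\mathbf b$ is uncorrelated with $\mathbf b$, and the matrix $T$ below changes to these variables. We consider

$$
T=\begin{pmatrix}1&-\rho\\0&1\end{pmatrix},\qquad TMT^{-1}=\begin{pmatrix}\nu/\epsilon&\epsilon m_1\\ \epsilon m_2&\epsilon\eta\end{pmatrix}, \tag{3.2}
$$

with $\epsilon$ small. We form $\varphi$ and $\psi$ from $\nu$ and $\eta$ as before.

**Theorem 2.** *For any $h$, the recursion preserves the scaling (3.2). As $\epsilon\to0$, the equations for $\nu$ and $\eta$ decouple from $m_1$ and $m_2$ and become*

$$
\delta\nu=B(1-\rho^2)\iint\frac{K_2}{\psi_p+\psi_q},\qquad
\delta\eta=B(1-\rho^2)\iint\frac{K_3|_{r=r_{\rm eff}}}{\varphi_q}. \tag{3.3}
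$$

*Proof.* Write $R$ for the right side of the equation for $Z$ in (2.2), and put $Z'=TZT^T$. Solving by components gives

$$
Z'_{22}=\frac{R_{22}}{\epsilon(\psi_p+\psi_q)}+O(\epsilon),
$$

and the other entries are $O(\epsilon)$. If $R_{22}=0$, then more precisely

$$
Z'_{12}=\epsilon R_{12}/\varphi_p+O(\epsilon^3),\qquad Z'_{21}=\epsilon R_{21}/\varphi_q+O(\epsilon^3).
$$

The two traces in (2.2) are

$$
{\rm tr}(V_uZ)=-(1-\rho^2)Z'_{22}+O(\epsilon),\qquad {\rm tr}(V_b^TZ)=Z'_{21}-Z'_{12}.
$$

The columns of $\delta M\,T^{-1}$ correspond to the vertices $V_u$ and $\rho V_u+V_b$. For the first vertex, the $u$ row has $R_{22}=-s_2B$, which gives $\delta\nu$. For the second, the matrix $(\rho V_u+V_b)C$ has entries $-B(1-\rho^2)$, $U-\rho H$ and $0$ in positions $12$, $21$ and $22$. This gives $\delta\eta$, because $U-\rho H=B(1-\rho^2)r_{\rm eff}$. Both off-diagonal entries of $T\,\delta M\,T^{-1}$ are $O(\epsilon)$. ∎

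Suppose that fixed points of the form (3.2) exist along a sequence $\epsilon\to0$, and that their rescaled entries converge uniformly to a limit with $\nu,\eta>0$. The $m$th term of (2.4) is $O(h^{m/3})$, so we may pass to the limit and obtain $\eta=\mathcal{DB}\eta$ at $r=r_{\rm eff}$. Thus, for $h=0.7$, $d\ge3$ and $r_{\rm eff}\ge1/13$, such a divergence can occur only on the ellipse $r_{\rm eff}=r_c$. One threshold, computed without cross helicity, fixes the whole curve.

### B. Narrow shells

We now let $\ell=\ln(1/h)\to0$. Introduce

$$
\nu_\pm=M^{uu}\pm M^{ub},\quad \eta_\pm=M^{bb}\pm M^{bu},\quad x_\pm=\frac{\nu_\pm}{\eta_\pm},\quad \tau={\rm tr}\,M,
$$

$$
u_\pm=U\mp H,\qquad b_\pm=B\mp H,\qquad r_\pm=u_\pm/b_\pm .
$$

Note that $r_++r_-=2r_{\rm eff}$. Let

$$
K(s)=I^{-1}e^{-s/3}\big(1-\tfrac14e^{-2s}\big)^{(d-1)/2},\qquad \kappa=\int_0^\infty e^{-2s}K(s)\,ds,
$$

where $I$ normalizes $K$ to unit mass on $s\ge0$. For $d=3$, $I=81/28$ and $\kappa=5/39$.

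Measure $M(1)$ in units of $(gI\ell)^{1/2}$ and put $t=n\ell$. Appendix C shows that (2.4) tends to

$$
\begin{aligned}
\nu_\pm(t)&=\int_0^\infty K(s)\left[\frac{(d-2)(1+x_\mp)(u_\pm+b_\pm x_\pm)}{(x_++x_-)\,\tau}\right]_{t-s}ds,\\
\eta_\pm(t)&=\int_0^\infty K(s)\,\frac{(d-1)u_\pm+(d-3+e^{-2s})\,b_\pm}{\tau(t-s)}\,ds .
\end{aligned}\tag{3.4}
$$

We assume

$$
d>2,\qquad |\sigma_c|+|\sigma_r|<1,\qquad (d-1)r_\pm\ge3-d. \tag{3.5}
$$

The second condition says $u_\pm,b_\pm>0$, and it implies the third when $d\ge3$. Under (3.5), Eqs. (3.4) preserve the cone $\nu_\pm,\eta_\pm>0$. This cone contains every diagonal matrix with positive viscosity and resistivity, and we call its elements positive.

**Theorem 3.** *Assume (3.5).*

*(i) Equations (3.4) have a positive fixed point if and only if*

$$
r_{\rm eff}>r_0(d)=\frac{4-d-2\kappa}{2(d-1)}. \tag{3.6}
$$

*It is unique and is given by (3.7)–(3.8) below.*

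*(ii) It is stable whenever $d=3$, or $\sigma_c=0$, or $r_A=1$.*

*(iii) If (3.6) holds and $h$ is close enough to $1$, the full recursion (2.1) has a fixed point within $O(\ell^{1/6})$ of this one on $[h,1]$, and it is stable in the cases listed in (ii). If (3.6) fails, no family of its fixed points converges to a positive matrix in the norm of Appendix C as $h\to1$.*

*Proof.* Put $X_\pm=1/(1+x_\pm)$ and $\varepsilon_\pm=(d-1)r_\pm+d-3+\kappa>0$. Define $\theta$ and $\xi$ by the first equation below. Dividing the stationary equation for $\nu_\pm$ by that for $\eta_\pm$ gives the second:

$$
\theta\equiv X_+(1-X_-)+X_-(1-X_+)=(d-2)\xi,\qquad
\varepsilon_\pm\xi=X_\pm+\frac{r_\pm X_\pm^2}{1-X_\pm}. \tag{3.7}
$$

The remaining equations fix the amplitudes:

$$
\eta_\pm=\frac{b_\pm\varepsilon_\pm}\tau,\qquad \nu_\pm=\frac{1-X_\pm}{X_\pm}\,\eta_\pm,\qquad 2\tau^2=\frac{b_+\varepsilon_+}{X_+}+\frac{b_-\varepsilon_-}{X_-}. \tag{3.8}
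$$

For each $\xi>0$, the second equation of (3.7) has exactly one root $X_\pm(\xi)\in(0,1)$. This root increases with $\xi$, while $X_\pm/\xi$ decreases strictly from $\varepsilon_\pm$ to $0$. Therefore

$$
\frac\theta\xi=\frac{X_+}\xi(1-X_-)+\frac{X_-}\xi(1-X_+)
$$

decreases strictly from $\varepsilon_++\varepsilon_-$ to $0$. It takes the value $d-2$ if and only if $\varepsilon_++\varepsilon_->d-2$, and then only once. This inequality is (3.6).

Appendix D proves (ii), and Appendix C proves (iii). ∎

For $d=3$ we have $r_0=29/156$. Within the square, the stable region is the interior of an ellipse:

$$
127\sigma_c^2+185\sigma_r^2-58\sigma_r<127. \tag{3.9}
$$

Near the boundary, (3.7) gives

$$
2(d-1)(r_{\rm eff}-r_0)=\big(r_+\varepsilon_+^2+r_-\varepsilon_-^2+2\varepsilon_+\varepsilon_-\big)\xi+O(\xi^2).
$$

Both Prandtl numbers $x_\pm\simeq1/(\varepsilon_\pm\xi)$ therefore diverge as $(r_{\rm eff}-r_0)^{-1}$, as in Theorem 1. For $d\ge4$, $r_0$ is negative and there is no threshold.

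At $r_A=1$, conditions (3.5) and (3.6) hold for every $d>2$ and $|\sigma_c|<1$. The value $d_c\approx2.2$ of Ref. [3] thus depends on the shell width. The solution in this case is

$$
x_+=x_-=\Big[\sqrt{4+2\kappa/(d-2)}-1\Big]^{-1},\qquad (\nu_\pm,\eta_\pm)=(1\mp\sigma_c)(\nu_0,\eta_0),
$$

where $\nu_0$ and $\eta_0$ are the values at $\sigma_c=0$ with the same total energy. The Prandtl number is independent of cross helicity. In Elsässer variables the damping matrix is

$$
\frac12\begin{pmatrix}\nu_0+\eta_0&\nu_0-\eta_0\\ \nu_0-\eta_0&\nu_0+\eta_0\end{pmatrix}\begin{pmatrix}1-\sigma_c&0\\0&1+\sigma_c\end{pmatrix}. \tag{3.10}
$$

This links the two cases computed separately in Ref. [3]. Although (3.10) is exact only for narrow shells, the three-dimensional data at $h=0.7$ follow it closely. For $\sigma_c\to1$ the reported diagonal coefficients are $0.86$ and $0.84$, and the off-diagonal ones are $0.14$ and $0.16$. The ratio of off-diagonal to diagonal is about $0.18$. The values reported for $\sigma_c=0$ give $(1.00-0.69)/(1.00+0.69)=0.18$.

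## IV. SUMMARY AND CONCLUSIONS

At $h=0.7$, $d\ge3$ and $\sigma_c=0$, the eigenvalue $\Lambda$ decides whether a fixed point exists for $r_A\ge1/13$. When it exists, it is unique and stable. It is lost through a divergence of the Prandtl number, as in the magnetic regime of Refs. [1,2].

Cross helicity moves this divergence according to (3.1). For narrow shells the boundary is explicit, and the solution covers a two-parameter region that contains both lines studied in Ref. [3].

The three-dimensional simulations of Ref. [12] have inertial-range values $(r_A,\sigma_c)=(0.48,0.007)$, $(0.61,0.65)$ and $(0.69,0.81)$. All three lie in the square and satisfy (3.9), with $r_{\rm eff}\approx0.48$, $0.46$ and $0.42$.

The results have the following limits:

- At $h=0.7$ we have not evaluated $r_c$. That the threshold alternative of Theorem 1 occurs for $d=3$ rests on the numerical results of Ref. [3].
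- At finite shell width and $\sigma_c\ne0$, we locate the possible divergence but prove existence and stability only for $h$ near $1$.
- Stability is local, and Theorem 3 does not cover the exterior of the square.
- Threshold values depend on $h$, although the combination $r_{\rm eff}$ does not.

## APPENDIX A: PERTURBATIVE CALCULATION

Some factors are misprinted in the rescaled equations of Ref. [3], so we rederive the recursion. Let $P_{ij}$ be the transverse projector, $P^+_{ijm}=k_jP_{im}+k_mP_{ij}$ and $P^-_{ijm}=k_j\delta_{im}-k_m\delta_{ij}$. The nonlinear terms of the MHD equations are $-\frac i2P^+_{ijm}(u_ju_m-b_jb_m)$ and $-iP^-_{ijm}u_jb_m$, with convolution understood.

Write $\Phi_j=(u_j,b_j)^T$. A retained mode $(\bar u_a,\bar b_a)$ at $\mathbf k=\mathbf p+\mathbf q$ perturbs the shell according to

$$
(\partial_t+\Gamma_p)\,\delta\Phi_j(\mathbf p)=-i\,{\rm diag}\big(P^+_{jab}(\mathbf p),-P^-_{jab}(\mathbf p)\big)(\bar u_aV_u+\bar b_aV_b)\,\Phi_b(-\mathbf q).
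$$

The feedback on the retained mode is $-iP^+_{ijm}(\mathbf k)\,\delta\Phi_j^TV_u\Phi_m(\mathbf q)$ in the velocity equation. In the induction equation it is $iP^-_{ijm}(\mathbf k)\,\delta\Phi_j^TV_b\Phi_m(\mathbf q)$.

As in Ref. [3], the external frequency is zero and shell correlations decay as $e^{-\Gamma_qt}C$. The time integral $\int_0^\infty e^{-\Gamma_pt}Re^{-\Gamma_q^Tt}dt$ solves $\Gamma_pZ+Z\Gamma_q^T=R$.

Let $x,y,z$ be the cosines of the angles opposite $k,p,q$. Contracting the two vertices with $P_{mb}(\mathbf q)P_{ia}(\mathbf k)$ gives

$$
\begin{aligned}
P^+P^+&=kp\,[(d-3)z+2z^3+(d-1)xy],\\
-P^+P^-&=kp\,[(d-1)z+(d-3)xy-2y^2z],\\
-P^-P^+&=kp\,[(d-1)z+(d-3)xy-2x^2z],\\
P^-P^-&=kp\,(d-1)(z+xy).
\end{aligned}
$$

These are $S$, $S_5$, $-S_8$ and $S_9$ of Ref. [3]. Let $Y$ be the height of the triangle over the side $k$, so that $4Y^2=(1-\mu^2)((p+q)^2-k^2)$. By the laws of sines and cosines, the four contractions equal $k^2Y^2/q^2$ times $s_1,s_2,t_1,t_2$.

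Let $\Omega_d$ be the area of the unit sphere in $d$ dimensions. The measure is $\Omega_{d-1}(pq/k)Y^{d-3}dp\,dq$, and the modal spectrum is $2Cq^{-d-2/3}/[(d-1)\Omega_d]$. Dividing by $(d-1)k^2$ gives (2.2), with $g=2\Omega_{d-1}/[(d-1)^2\Omega_d]$.

## APPENDIX B: BOUNDS ON THE KERNELS

Put $k_m=h^mk$ and $y_m=(p-q)^2/k_m^2$. Then $y_0<3/8$ and $y_1<0.77$. The weights $W_m=h^{4m/3}W(k_m)$ satisfy

$$
W_m\propto k_m^{1/3}\big[(1-y_m)\big((p+q)^2-k_m^2\big)\big]^{(d-1)/2}.
$$

If $p=q$, every $y_m$ vanishes and the estimates on $y_m$ below are unnecessary. Otherwise, let $N\ge1$ be the last index with $y_N<1$, and write $y=y_N$. All earlier $y_m$ are below $0.49$. If $y\ge1/2$ and $1\le j\le N$, then

$$
\frac{W_{N-j}}{W_N}\ge h^{-j/3}\Big(1-\frac{k_{N-j}^2}4\Big)\frac{1-y_{N-j}}{1-y}. \tag{B1}
$$

Here we used that the product of the last two factors exceeds one and that $(d-1)/2\ge1$.

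**Part (a).** The claim for $K_2$ is immediate. With $t=p/q$, the inequality $k\ge|p-q|$ gives

$$
K_3\ge Wp^{-\gamma}\big[(d-1)(rt^\gamma+1)-2t\big]. \tag{B2}
$$

The bracket is positive for $t\le1$. For $t>1$ it is at least $2(rt^{17/3}+1-t)$. This is positive because $(t-1)t^{-17/3}$ has its maximum at $t=17/14$, where it is less than $0.072<1/13$.

**Part (b).** Up to a positive factor independent of $m$, $K_{1,m}=W_m(1-Gy_m)$, where

$$
G=\frac{\coth v\,\tanh(\gamma-4)v}{(d-1)\varrho-1},\qquad \varrho=\cosh4v+\tanh(\gamma-4)v\,\sinh4v .
$$

Since $|v|<0.18$ and $\gamma-4\ge5/3$, we have $\varrho\ge1+14v^2$. The numerator of $G$ is at most $d-4/3$. Hence

$$
G\le\frac{d-4/3}{d-2+14(d-1)v^2}\le\frac{5}{3(1+28v^2)}. \tag{B3}
$$

Only $K_{1,N}$ can be negative, and this requires $y>3/5$. If it is nonnegative, there is nothing to prove. Suppose it is negative. Then $|p-q|>h^{N+1}\sqrt{3/5}$, and also $|v|\ge|p-q|/(2/h-|p-q|)$.

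For $N=1$, these bounds give $|v|>0.153$ and $G<1.01$. Then $Gy<1$, a contradiction. For $N=2$, they give $|v|>0.102$ and $G<1.3$.

For any $G_0\ge G$ we have $(1-y)(Gy-1)\le(G_0-1)^2/(4G_0)$. With (B1),

$$
\frac{K_{1,N-j}}{|K_{1,N}|}\ge h^{-j/3}\Big(1-\frac{h^{2(N-j)}}4\Big)(1-h^{2j})(1-G_0h^{2j})\frac{4G_0}{(G_0-1)^2}.
$$

For $N=2$ and $G_0=1.3$, the right side exceeds $5$ for $j=1,2$. For $N\ge3$ and $G_0=5/3$, it exceeds $1$, $7$ and $11$ for $j=1,2,3$.

Thus $\sum_m\zeta^mK_{1,m}$ is a polynomial with nonnegative coefficients, plus $|K_{1,N}|$ times a power of $\zeta$ times one of

$$
Q_2=5+5\zeta-\zeta^2,\qquad Q_3=11+7\zeta+\zeta^2-\zeta^3.
$$

On $\zeta=e^{i\omega}$, with $w=2+2\cos\omega\in[0,4]$,

$$
9^2-|Q_2|^2=5(4-w)^2,\qquad 18^2-|Q_3|^2=(4-w)^2(18+11w).
$$

The maximum principle gives $|Q_j(\zeta)|\le Q_j(1)$ on the disc, which proves (b).

**Part (c).** We first show that $\sum W_my_m\le\frac12\sum W_m$. Only the last $y_m$ can exceed $1/2$. If it does, some $j\in\{1,2\}$ has $y_{N-j}<3/8$. Equation (B1) then gives

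$$
\frac{W_{N-j}(\frac12-y_{N-j})}{W_N(y-\frac12)}\ge16\,h^{-1/3}\cdot\frac34\cdot\frac58\cdot\frac18>1,
$$

as required.

Measure the kernels in units of $(pq)^{-\gamma/2}\sum W_m$. Put $L=\cosh\gamma v$ and $L'=\cosh(\gamma-2)v$. Since $\coth v\,\sinh\gamma v\le\gamma(1+L)/2$,

$$
2\bar K_2\le2(d-2)L+\gamma(1+L)/2 .
$$

At $r=1$, (B2) gives $\bar K_3(p,q)\ge2[(d-1)L-e^{-(\gamma-2)v}]$. Using $L'\le L$, we get $\bar K_3(p,q)\bar K_3(q,p)\ge4(d-2)^2$. The left side of (c) is therefore at least $4(d-1)L-4L'+4(d-2)$.

Convexity gives $L'-1\le(1-2/\gamma)(L-1)$. The two sides of (c) thus differ by at least

$$
\Big(5d-\frac{44}3\Big)+\Big(\frac{3d}2-\frac{16}3+\frac8\gamma\Big)(L-1),
$$

which is positive for $d\ge3$. ∎

## APPENDIX C: THE NARROW-SHELL LIMIT

**The limiting integrand.** At $p=q=1$ and $\Gamma=M$, we have $s_1=s_2=d-2$ and $t_1=d-3+k^2$. Also

$$
(V_u\pm V_b)C=(1,\pm1)^T(u_\pm,\mp b_\pm).
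$$

The antisymmetric part of $MZ+ZM^T=R$ gives $Z_{21}-Z_{12}=(R_{21}-R_{12})/\tau$. The integrand for $\eta_\pm$ is therefore $(t_2u_\pm+t_1b_\pm)/\tau$.

For the $u$ row, let $\tilde M=\tau-M$. The matrix

$$
E=\frac{V_u\det M+\tilde M^TV_u\tilde M}{2\tau\det M}
$$

solves $M^TE+EM=V_u$, so ${\rm tr}(V_uZ)={\rm tr}(ER)$. Using $2\det M=\nu_+\eta_-+\nu_-\eta_+$, multiplication gives

$$
(u_\pm,\mp b_\pm)\,E\,(1,\pm1)^T=\frac{(\nu_\mp+\eta_\mp)(u_\pm\eta_\pm+b_\pm\nu_\pm)}{\tau(\nu_+\eta_-+\nu_-\eta_+)} .
$$

These are the integrands of (3.4). With $s=m\ell$ and the stated units, the $m$th term of (2.4) has leading weight $\ell K(s)$.

**The error.** On $[h,1]$ use the norm

$$
\|M\|=\sup|M|+\ell^{1/6}\sup|M'|,
$$

and work near a positive constant matrix. The terms $(p^2-q^2)/k^2$ in (2.3) are odd under $p\leftrightarrow q$. After symmetrization they contribute $O(\mu^2(1+\sup|M'|))$. The other factors differ from their limits by $O(\mu^2+\ell(1+\sup|M'|))$.

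The error in the $m$th term is thus at most a constant times

$$
\ell e^{-s/3}\big[\ell+\min(1,\ell^2e^{2s})\big](1+\sup|M'|).
$$

Its sum over $m$ is $O(\ell^{1/3})(1+\sup|M'|)=O(\ell^{1/6})$.

A derivative in $k$ acts only on the explicit factors. It produces at worst $\mu^2(1-\mu^2)^{(d-3)/2}$, which is integrable. So the derivatives of the terms have a bounded sum, and they contribute $O(\ell^{1/6})$ to the norm.

The total error is therefore $O(\ell^{1/6})$ in norm. The terms are analytic in $M$, so Cauchy's estimate gives the same bound for their derivatives with respect to $M$.

**Theorem 3(iii).** Appendix D shows that the stationary linearization of (3.4) is invertible. The implicit function theorem then gives the nearby fixed point. Conversely, the error bound shows that any positive limit of fixed points is a stationary solution of (3.4).

For stability we use the Paley–Wiener theorem [13]: an integrable matrix kernel $A$ has an integrable resolvent if $\det(1-\hat A(z))\ne0$ for ${\rm Re}\,z\ge0$. Appendix D verifies this condition in the cases listed in (ii).

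Our kernel has an integrable derivative, and so does its resolvent. Sampling the resolvent at $s=m\ell$ therefore solves the discrete resolvent equation with an error whose sum is $O(\ell)$. The discrete linear equation has a uniformly bounded inverse on sequences tending to zero, and this property survives the $O(\ell^{1/6})$ error.

The contraction principle now gives convergence whenever the initial perturbation and $k$ times its derivative are uniformly small. The same argument without discretization gives stability for (3.4).

## APPENDIX D: LINEAR STABILITY

Define

$$
\beta_\pm=\frac{u_\pm}{u_\pm+b_\pm x_\pm},\qquad \pi_\pm=\frac{X_\pm(1-X_\mp)}\theta .
$$

These numbers lie in $(0,1)$, and $\pi_++\pi_-=1$. At fixed $\tau$, the logarithmic Jacobian of the $\nu_\pm$ integrands with respect to $(x_+,x_-)$ is

$$
J=\begin{pmatrix}\pi_+-\beta_+&\pi_--X_-\\ \pi_+-X_+&\pi_--\beta_-\end{pmatrix}.
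$$

The product of its off-diagonal entries is $\pi_+\pi_-(1-2\theta)$. With $j_0=2\theta\pi_+\pi_-$, we find

$$
\begin{aligned}
\det(1-J)&=\beta_+\beta_-+\pi_+\beta_++\pi_-\beta_-+j_0>0,\\
\det(1+J)&=(1-\beta_+)(1-\beta_-)+\pi_+(1-\beta_-)+\pi_-(1-\beta_+)+j_0>0,\\
\det J&=\beta_+\beta_--\pi_+\beta_--\pi_-\beta_++j_0\le j_0\le\tfrac14 .
\end{aligned}
$$

The last bound holds because $j_0$ is the harmonic mean of $X_+(1-X_-)$ and $X_-(1-X_+)$. Hence the eigenvalues of $J$ are either real and in $(-1,1)$, or complex with modulus at most $1/2$.

Consider perturbations proportional to $e^{zt}$, with ${\rm Re}\,z\ge0$. Let $a(z)$ be the Laplace transform of $K$, and put

$$
\Delta=a(z+2)/\kappa-a(z),\qquad f_\pm=\kappa/\varepsilon_\pm,\qquad \chi_\pm=\delta\ln x_\pm,\qquad \Theta=\delta\ln\tau .
$$

Equations (3.4) give

$$
\delta\ln\eta_\pm=-(a+f_\pm\Delta)\Theta,\qquad \delta\ln\nu_\pm=a[(J\chi)_\pm-\Theta].
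$$

Since $|a|\le1$, we can solve for $\chi=\Delta\Theta(1-aJ)^{-1}f$. The four weights $w^\nu_\pm=\nu_\pm/2\tau$ and $w^\eta_\pm=\eta_\pm/2\tau$ sum to one. A nonzero perturbation therefore requires

$$
1+a=a\Delta\;w^\nu\!\cdot J(1-aJ)^{-1}f-\Delta\;w^\eta\!\cdot f. \tag{D1}
$$

At $z=0$ this reads $2=0$. The stationary linearization is thus invertible for every $d$, and we may assume $z\ne0$.

**The cases $\sigma_c=0$ and $r_A=1$.** Here $r_+=r_-$, and the two signs have equal $X$, $\beta$, $f$ and relative perturbations. The equations reduce to

$$
\delta\ln\nu=-a\,[\beta\,\delta\ln\nu+(1-\beta)\,\delta\ln\eta],\qquad
\delta\ln\eta=-(a+f\Delta)[(1-X)\,\delta\ln\nu+X\,\delta\ln\eta].
$$

Both $a$ and $a+f\Delta$ are transforms of probability densities, so their moduli are less than one. The only solution is zero.

**The case $d=3$.** With $\zeta=3z$,

$$
a=\frac{7(9+\zeta)}{9(1+\zeta)(7+\zeta)}=\frac{28}{27(1+\zeta)}-\frac7{27(7+\zeta)},\qquad
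\Delta=\frac{14\,\zeta(257+17\zeta)}{45(1+\zeta)(7+\zeta)(13+\zeta)} .
$$

On ${\rm Re}\,\zeta\ge0$ these formulas give

$$
{\rm Re}\,a\ge-\frac1{27},\qquad |a|\le\frac1{|1+\zeta|},\qquad |\Delta|\le\frac{6.16\,|\zeta|}{|1+\zeta|\,|7+\zeta|}\le0.77 .
$$

We claim that every eigenvalue $\lambda$ of $J$ satisfies

$$
|\Delta|\le0.88\,|a^{-1}-\lambda|. \tag{D2}
$$

For real $\lambda<1$, write

$$
a^{-1}-\lambda=\frac{\zeta}{7(9+\zeta)}\Big[9\zeta+72-7\lambda+\frac{63(1-\lambda)}\zeta\Big].
$$

The bracket has real part at least $65$, so $|\Delta/(a^{-1}-\lambda)|\le6.16\cdot9/65<0.88$. For $|\lambda|\le1/2$, put $\varrho=|1+\zeta|\ge1$. Then $|\zeta|\le\varrho^2/2$, so $|\Delta|\le0.44\varrho\le0.88(\varrho-\frac12)$. This proves (D2).

Order the eigenvalues so that $|\lambda_2|\le1/2$ or $\lambda_2\in(-1,0)$. In either case $|1-a\lambda_2|\ge1/2$. The Cayley–Hamilton theorem gives

$$
J(1-aJ)^{-1}=\frac{J-a\det J}{(1-a\lambda_1)(1-a\lambda_2)} .
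$$

For $d=3$ we have $\xi=\theta<1$, and (3.7) gives $X_\pm\le\pi_\pm+X_\pm X_\mp/\theta=X_\pm/\theta\le\varepsilon_\pm$. In particular, both $X_\pm$ and $\pi_\pm$ are at most $\varepsilon_\pm$. Also $\beta_\pm\le\varepsilon_\pm$: if $r_\pm\le1$ then $\beta_\pm\le X_\pm$, and otherwise $\varepsilon_\pm>2$.

It follows that $|J_{ij}|f_j\le\kappa$. Since $|J_{ij}|\le1$, we also have $|\det J|f_j\le2\kappa$. Each component of $(J-a\det J)f$ is therefore at most $4\kappa$ in modulus. Using $f_\pm\le1$, the right side of (D1) has modulus at most

$$
0.88\cdot8\kappa\,(w^\nu_++w^\nu_-)+0.77\,(w^\eta_++w^\eta_-)<0.91 .
$$

The left side has real part at least $26/27>0.96$. Hence (D1) has no root with ${\rm Re}\,z\ge0$. ∎
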